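\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,bbm,booktabs,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ml}{\underline{m}}
\newcommand{\mh}{\overline{m}}
\newcommand{\Qh}{\overline{\mathcal{Q}}}
\newcommand{\Lpub}{\Lambda_{\mathrm{pub}}}

\title{Mistakes and Memory in a Changing World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rational agents act in sequence, each with a private signal about a binary state that switches with probability $\eps$ per period. For every symmetric signal distribution and every $\eps$, we determine up to absolute constants the lowest long-run mistake rate that any way of informing them about past actions can achieve. If whatever is disclosed stays public, as in the canonical model, the mistake rate is at least one third of the rate obtained when each agent sees only the last action. Withholding information from individual agents can do far better. For bounded and for Gaussian signals the optimal rate is of order $\sqrt{\eps}$, and it is attained by hiding the record whenever it has become stale. With bounded signals the failure of public records and the square-root bound extend to finitely many states and actions, and a society can track the state only if its actions switch far more often than the state does.
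\end{abstract}

\maketitle

\section{Introduction}

A society that learns by imitation has to notice when what it has learned stops being true. The two tasks pull in opposite directions. Imitation works because people trust the choices of others, and a change is detected only when somebody trusts her own information instead. How often, then, must rational people be wrong in a world that keeps changing? And how does the answer depend on what they are shown of each other's behavior?

Consider physicians choosing between two antibiotics whose relative effectiveness is occasionally reversed by resistance. Each physician has some evidence of her own, and a registry holds the prescriptions of her colleagues. The registry could publish everything, publish with a delay, show only the latest entries, or show different things to different physicians. A complete record helps each physician most. But it may also lead her to repeat the standard prescription, and then her entry says nothing about whether that prescription is still right.

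We study these questions in the model of \citet*{MOS}, where a binary state switches with probability $\eps$ in each period. We allow any symmetric distribution of private signals and any rule for informing agents about past actions. Such a \emph{disclosure policy} is \emph{public} if each agent sees everything that was disclosed before her. The canonical model, in which the entire history is observed, is one example. Our criterion is the long-run fraction of agents who choose the wrong action.

Our first main result (Theorem \ref{thm:public}) is that public memory is worth little. For every signal distribution and every $\eps$, each public policy has at least one third of the mistake rate of a society in which agents see only the last action. For example, suppose that signals are binary and correct with probability $0.8$. If the state were fixed, a registry could make mistakes arbitrarily rare by waiting before it publishes. If the state changes at any positive rate, at least one agent in fifteen is wrong under every public policy.

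Our second main result (Theorem \ref{thm:private}) gives the lowest mistake rate over all policies, including all observation networks, up to absolute constants. The formula again holds for every signal distribution and every $\eps$. For bounded signals it is of order $\sqrt\eps$, while the public rate stays bounded away from zero. For Gaussian signals it is also of order $\sqrt\eps$, while the public rate vanishes more slowly than any power of $\eps$. In both cases a simple rule achieves the optimal order: reveal the record while it is reliable, and reveal nothing while it is not.

The two results come from one comparison. An agent reacts to her signal only if she has some doubt about what she has been told. Suppose that agents with doubt $x$ need about $1/I(x)$ periods to expose a change, so that outdated herds occupy a fraction $D=\eps/I(x)$ of the time. Under a public policy doubt is shared, and the total cost is about $x+D$. A private policy can confine the doubt to a fraction $f$ of the agents, at a total cost of about $fx+D/f$. The best $f\le1$ gives about $\sqrt{xD}+D$. We show that no policy improves on these two calculations by more than a constant factor.

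We add two further results. Proposition \ref{prop:exact} gives the exact asymptotic mistake rate in the canonical model with unbounded signals that never reveal the state. Theorem \ref{thm:many} treats finitely many states and actions with bounded signals and no symmetry. It also shows that when mistakes are rare, the product of the mistake rate and the frequency of action changes is at least of order $\eps$. Excess volatility is thus a requirement for accurate learning from bounded signals.

\subsection*{Related Literature.}
The sequential model is due to \citet{Ban} and \citet*{BHW}, and \citet{SS} show that a fixed state is learned when signals are unbounded. \citet{MOS} let the state change and show that cascades are then temporary. Our starting point is \citet{Huang}. She proves that, with binary signals and a sufficiently stable state, actions switch more often than the state and less often than the signals, and she leaves the long-run mistake probability open. \citet*{LPV} study a continuum of agents who draw finite samples of past actions. They find that equilibrium typically remains inefficient as the state becomes persistent, although a planner who dictates strategies can approach efficiency. We obtain rates, optimize over what agents observe, and approach efficiency without dictating anything. \citet*{DGH} study a changing Gaussian state with continuous actions.

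For a fixed state, \citet{RV} show under regularity conditions that the expected number of mistakes is finite with the entire history exactly when it is finite with the last action alone. Theorem \ref{thm:public} is a quantitative comparison of this kind, and the example above shows that it fails for a fixed state. \citet*{BHJ} consider the same disclosure policies as we do, together with transfers. With a fixed state and regular tails, they show that disclosure cannot make an infinite expected number of mistakes finite. The conflict they identify, between informing an agent and learning from her, also drives our lower bound in Theorem \ref{thm:private}. Our analysis of beliefs along a herd follows the approach of \citet*{HMT} and \citet{RV}.

The idea of leaving some agents uninformed for the benefit of the rest appears in \citet{Sgroi} and \citet*{ADLO}, and \citet*{PRSS} optimize the frequency of agents who follow their own signals. Related ideas shape recommendation policies when outcomes are observed \citep{KMP,CH,KL}. In all of these papers the state is fixed. Closest to us in message, \citet{KS} show that deleting buyers' feedback can sustain trade when the quality of sellers changes. Finally, our optimal policy resembles the rule of \citet{BV} for detecting a single change with costly observations, which samples only when the posterior probability of a change exceeds a threshold.

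\section{Model}\label{sec:model}

In each period $t=1,2,\ldots$ there is a state $\theta_t\in\{+1,-1\}$. The first state is uniformly distributed, and between any two periods the state switches with probability $\eps\in(0,1/2)$, independently of the past. A probability $q$ assigned to a state today therefore becomes
\[
T(q):=\eps+(1-2\eps)q
\]
tomorrow. Agent $t$ chooses $a_t\in\{+1,-1\}$ to maximize the probability that $a_t=\theta_t$.

She has a private signal $s_t$. Given the sequence of states, signals are independent, and the law of $s_t$ is a fixed function of $\theta_t$. Let $p_t:=\Prob[\theta_t=+1\mid s_t]$. We assume that $p_t$ is not identically $1/2$, and that signals are \emph{symmetric}: the law of $p_t$ in state $+1$ is the law of $1-p_t$ in state $-1$. The distribution is otherwise arbitrary.

\subsection*{Disclosure Policies.}
A planner observes actions, but neither signals nor states. A \emph{disclosure policy} sends agent $t$ a message $M_t$ that is a function of $a_1,\ldots,a_{t-1}$ and of $U_1,\ldots,U_t$. Here the $U_i$ are independent uniform random variables, independent of all states and signals. Agent $t$ knows $t$ and the policy, and observes $(M_t,s_t)$. Every deterministic or random observation network is such a policy.

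A policy is \emph{public} if $M_t$ is a function of $M_{t+1}$ for all $t$. This allows delays, batches and noisy summaries, provided that nothing is retracted. \emph{Full disclosure} is the public policy $M_t=(a_1,\ldots,a_{t-1})$. We evaluate a policy by its lower and upper mistake rates,
\[
\ml:=\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\Prob[a_t\ne\theta_t],
\qquad
\mh:=\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\Prob[a_t\ne\theta_t],
\]
and we measure action volatility by $\Qh:=\limsup_n\frac1n\sum_{t=1}^n\Prob[a_t\ne a_{t+1}]$.

\subsection*{Agents' Behavior.}
The \emph{social belief} of agent $t$ is $q_t:=\Prob[\theta_t=+1\mid M_t]$, and her \emph{doubt} is $x_t:=\min\{q_t,1-q_t\}$. Since the state may just have switched, $x_t\ge\eps$. She \emph{dissents} if she takes the action that her social belief regards as less likely to be right. An indifferent agent does not dissent. The exception is $q_t=1/2$, where an indifferent agent tosses a fair coin and either action may be called the dissenting one.

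An agent with doubt $x<1/2$ dissents with probability
\[
F(x):=\Prob[p_t<x\mid\theta_t=-1]
\qquad\text{or}\qquad
G(x):=\Prob[p_t<x\mid\theta_t=+1],
\]
according to whether dissent is right or wrong. At $x=1/2$ we add $\frac12\Prob[p_t=1/2]$ to both expressions. Signals are \emph{bounded} if $F(x)=0$ for some $x>0$, and \emph{unbounded} otherwise. Define
\begin{align*}
\varphi(x)&:=x(1-F(x))+(1-x)G(x), & V(x)&:=x-\varphi(x),\\
d(x)&:=F(x)-G(x), & I(x)&:=d(x)^2/F(x),
\end{align*}
with $I(x)=0$ if $F(x)=0$. Thus $\varphi(x)$ is the agent's mistake probability, $V(x)$ is the value of her signal to herself, and $I(x)$ measures the information that her action gives to others. An agent with doubt $z$ could behave like one with doubt $x$, so
\begin{equation}\label{eq:tangent}
\varphi(z)\le z(1-F(x))+(1-z)G(x)\qquad\text{for all }x,z\in[0,1/2].
\end{equation}

\begin{lemma}\label{lem:basic}
Let $0\le x\le z\le1/2$.
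\begin{enumerate}[(i)]
\item $F$ and $d$ are nondecreasing, $0\le I\le d\le F\le1-G$, and $d(1/2)>0$.
\item $\varphi$ is concave. Both $\varphi$ and $V$ are nondecreasing and vanish at zero, and
\[
V(z)\ge(1-z)d(x)-(1-2z)F(x)\ge(z-x)F(x).
\]
\item $d(x)\ge(1-2x)F(x)$ and $V(x)\le x\,d(x)$.
\item $I(z)+V(z)\ge I(x)/4$.
\end{enumerate}
\end{lemma}

All proofs omitted from the text are in the appendix.

\section{Learning from the Last Action}\label{sec:last}

Our benchmark is the policy $M_t=a_{t-1}$, which is not public; see \citet{CK} for the case of a fixed state. By symmetry, each agent's doubt is deterministic and equals the probability that her predecessor's action differs from the current state. Hence $x_1=1/2$ and $x_{t+1}=T(\varphi(x_t))$. By Lemma \ref{lem:basic}(ii), $\varphi$ is $1$-Lipschitz, so $T\circ\varphi$ is a contraction of $[0,1/2]$. The doubts converge to its fixed point $y$, and the mistake rate is
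\[
m^\circ:=\varphi(y).
\]
Since $\varphi(1/2)<1/2$, we have $m^\circ<y<1/2$. The fixed point equation can be written as
\begin{equation}\label{eq:y}
V(y)=y-m^\circ=\eps(1-2m^\circ).
\end{equation}
In words, the value of one new signal just makes up for one period of obsolescence. If signals are binary and correct with probability $\alpha$, then $\varphi(x)=\min\{x,1-\alpha\}$ and $m^\circ=1-\alpha$ for every $\eps$. In general, with the convention that an expression is infinite when $I(x)=0$, let
\[
\Lpub:=\min\Big\{\frac12,\ \inf_{0<x\le1/2}\Big[x+\frac{\eps}{I(x)}\Big]\Big\}.
\]

\begin{proposition}\label{prop:last}
For every signal distribution and every $\eps$, we have $\varphi(\Lpub)/5\le m^\circ\le\varphi(\Lpub)$. As $\eps\to0$, $m^\circ\to0$ if and only if signals are unbounded.
\end{proposition}

\section{The Main Results}

We first compare public policies with the benchmark.

\begin{theorem}\label{thm:public}
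Fix any signal distribution and any $\eps\in(0,1/2)$. Full disclosure has $\mh\le m^\circ$, and every public policy has
\[
\ml\ge\frac{m^\circ}{3}.
\]
\end{theorem}

The first inequality is the familiar improvement principle \citep{BF,ADLO}. The second says that no public record, however it is timed or edited, improves on the last action by more than a factor of three. With Proposition \ref{prop:last}, it shows that the best public mistake rate is within absolute constants of $\varphi(\Lpub)$. In particular, a public policy can track a slowly changing state exactly when signals are unbounded.

For unrestricted policies, the term $x$ in $\Lpub$ is replaced by the geometric mean of the two terms:
\[
\Lambda:=\min\Big\{\frac12,\ \inf_{0<x\le1/2}\Big[\sqrt{\frac{x\,\eps}{I(x)}}+\frac{\eps}{I(x)}\Big]\Big\}.
\]

\begin{theorem}\label{thm:private}
There are absolute constants $c,C>0$ such that the following holds for every signal distribution and every $\eps\in(0,1/2)$. Every disclosure policy has
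\[
\ml\ge c\,\varphi(\Lambda),
\]
and some disclosure policy has $\mh\le C\,\varphi(\Lambda)$.
\end{theorem}

The proof gives $c=1/5120$ and $C=600$, which we have not tried to optimize. Because the constants are absolute, the result also covers signals that are very weak or very precise relative to $\eps$. With binary signals, for example, the best public rate lies between $(1-\alpha)/3$ and $1-\alpha$. The best unrestricted rate is within absolute constants of
\[
\min\Big\{1-\alpha,\ \frac{\sqrt{(1-\alpha)\eps}}{2\alpha-1}\Big\}.
\]

Table \ref{tab} lists the rates for fixed signal distributions as $\eps\to0$. The entries follow from $(1-2x)^2F(x)\le I(x)\le F(x)$, and from $\varphi(x)\sim x$ when $F(x)\to0$ as $x\to0$. Taking $x=1/2$ shows that $\Lambda=O(\sqrt\eps)$ for every signal distribution. This order is exact whenever $F(x)=O(x)$, since $x/I(x)$ is then bounded away from zero. For Gaussian signals we use $\log F(x)\sim-\frac{\sigma^2}{8}\log^2(1/x)$.

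\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Signals & Best public policy & Best policy\\
\midrule
Bounded & $\Theta(1)$ & $\Theta(\sqrt\eps)$\\[2pt]
$s_t\sim\mathcal N(\theta_t,\sigma^2)$ & $\exp\big(-\frac{\sqrt8+o(1)}{\sigma}\sqrt{\log(1/\eps)}\big)$ & $\Theta(\sqrt\eps)$\\[2pt]
$F(x)=\Theta(x^a)$, $a>1$ & $\Theta(\eps^{1/(1+a)})$ & $\Theta(\sqrt\eps)$\\[2pt]
$F(x)=\Theta(x^a)$, $0<a\le1$ & $\Theta(\eps^{1/(1+a)})$ & $\Theta(\eps^{1/(1+a)})$\\
\bottomrule
\end{tabular}
\medskip
\caption{Long-run mistake rates. The middle column also applies to full disclosure and to observing the last action.}
\label{tab}
\end{table}

Among power tails, withholding information improves the exponent exactly when $a>1$. The same value $a=1$ marks the boundary of efficient learning for a fixed state in \citet{RV}.

\section{Analysis}

We now describe the planner's belief and state three bounds, from which the main results follow.

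\subsection{Belief Dynamics}
Let $\pi_t$ be the probability that the planner assigns to $\theta_t=+1$ given $a_1,\ldots,a_{t-1}$ and $U_1,\ldots,U_t$. It does not depend on $U_t$. Let $z_t:=\min\{\pi_t,1-\pi_t\}$ be his doubt, and let $\hat\pi_t$ be his belief about $\theta_t$ after he also sees $a_t$. Then $\hat\pi_t$ has conditional mean $\pi_t$, and $\pi_{t+1}=T(\hat\pi_t)$.

Let $\psi$ be a concave function on $[0,1]$ with Lipschitz constant $\ell$. Observing an action weakly lowers the conditional expectation of $\psi$, and the transition raises $\psi$ by at most $\ell\eps$. Since $\psi$ is bounded, summing over time gives
\begin{equation}\label{eq:balance}
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E[\psi(\pi_t)-\psi(\hat\pi_t)]\le\ell\eps.
\end{equation}
We will often take $\psi_0(\pi):=\min\{\pi,1-\pi\}$. If $q_t=\pi_t$, the conditional expected fall in $\psi_0$ is at least $V(z_t)$, because the planner could adopt $a_t$ as his own guess.

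\subsection{Bounds on Mistakes and Information}
Under a public policy, the planner can store information and release it at random times. So the social belief does not determine its own future. To control it, we track the probability that the state has switched to $+1$ and no action has shown this. Let $A_t$ be the probability that an agent with social belief $q_t$ chooses $-1$ in state $+1$, and set
\[
v_1:=0,\qquad v_{t+1}:=A_t\,T(v_t).
\]
Let $r_t:=\Prob[\theta_{t-1}=+1\mid M_t]$, with $r_1:=1/2$, so that $q_t=T(r_t)$. We show that $v_t\le r_t$, whatever the planner does. Define
\[
H_t:=v_t\,(m^\circ-r_t)^+,
\]
and define $\widetilde H_t$ in the same way with the labels $+1$ and $-1$ exchanged.

\begin{proposition}\label{prop:drift}
Under every public policy and for every $t$,
\[
\E[H_{t+1}+\widetilde H_{t+1}\mid M_t]-(H_t+\widetilde H_t)\ge\eps\,\big(m^\circ-3\varphi(x_t)\big).
\]
\end{proposition}

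The second bound applies to all policies. It says that keeping the planner's doubt below $\tau$ requires information to arrive at a rate of order $\eps/\tau$.

\begin{proposition}\label{prop:flow}
Under every policy, for every $\tau\in(0,1/8]$ and every $n$,
\[
\frac{\eps}{10\tau}\sum_{t=1}^n\Prob[z_{t+1}\le\tau]\le1+2\sum_{t=1}^n\E[I(x_t)].
\]
\end{proposition}

The third bound concerns the \emph{audit policy} with parameters $0<\tau\le x\le1/2$. If $z_t\notin(\tau,x)$, the planner announces $\pi_t$. If $z_t\in(\tau,x)$, he announces only that this is an audit and names a state. He names the state he considers more likely with probability
\[
\frac{1-x-z_t}{1-2z_t}\in[1/2,1],
\]
and the other state otherwise. This gives an audited agent doubt exactly $x$. When $x=1/2$ the named state is pure noise, and the policy amounts to revealing nothing whenever $z_t>\tau$.

\begin{proposition}\label{prop:audit}
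If $I(x)>0$, the audit policy satisfies
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E[x_t]\le\tau+512\,\frac{x-\tau}{\tau}\cdot\frac{\eps}{I(x)}+\frac{\eps}{I(x)}.
\]
\end{proposition}

The audit policy is adaptive, but when $F(x)=O(x)$ a fixed network is nearly as good. Divide time into blocks of $N$ periods. Let the first $k$ agents of each block observe nobody, and let all others observe the entire past. The latter could follow the majority of the former, so Hoeffding's inequality gives $\mh\le k/N+\exp(-k\,d(1/2)^2/2)+N\eps$. Taking $k$ to be a large multiple of $\log(1/\eps)$ and $N$ close to $\sqrt{k/\eps}$ yields $\mh=O(\sqrt{\eps\log(1/\eps)})$.

\subsection{Proof Sketch of Theorems \ref{thm:public} and \ref{thm:private}}
The process $H_t+\widetilde H_t$ is bounded, so its average drift vanishes. Proposition \ref{prop:drift} then gives the lower bound in Theorem \ref{thm:public}.

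For Theorem \ref{thm:private}, suppose that the mistake rate $m$ lies between $\eps$ and $\Lambda$. The planner's doubt is typically $O(m)$, so Proposition \ref{prop:flow} requires information at a rate of order $\eps/m$. By the definition of $\Lambda$, agents who err so rarely supply it at a rate of only $O(\eps/\Lambda)$. Hence $m$ is of order $\Lambda$. The upper bound follows by optimizing over $\tau$ and $x$ in Proposition \ref{prop:audit}.

\section{When the Entire History Is Disclosed}

For the canonical model we can identify the leading constant. Let
\[
x^*(\eps):=\sup\{x\in[0,1/2]:xF(x)\le\eps\}.
\]

\begin{proposition}\label{prop:exact}
Fix a signal distribution, assume full disclosure, and let $\eps\to0$.
\begin{enumerate}[(i)]
\item $\Qh=O(\eps)$.
\item If signals are unbounded and $F(x)\to0$ as $x\to0$, then $\ml/x^*(\eps)\to1$ and $\mh/x^*(\eps)\to1$.
\end{enumerate}
\end{proposition}

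Along a herd, each conforming action lowers the doubt by about $xF(x)$, and each period raises it by about $\eps$. The doubt settles where these forces cancel, and the excursions that follow a dissent turn out to be negligible. If $F(x)\sim kx^a$, the mistake rate is asymptotic to $(\eps/k)^{1/(1+a)}$. In this case $V(x)=\int_0^x(F+G)\sim kx^{1+a}/(1+a)$. By \eqref{eq:y}, observing only the last action then multiplies the mistake rate asymptotically by $(1+a)^{1/(1+a)}$, which is at most $e^{1/e}\approx1.44$.

\section{When There Are Many States}\label{sec:many}

We now drop the binary and symmetric structure. There is a finite set of states, a finite set $\mathcal A$ of actions, and a payoff function common to all agents. Each state $\omega$ has a unique best action $a^*(\omega)$, and $a^*$ is not constant. A mistake is an action $a_t\ne a^*(\theta_t)$. The state has transition matrix $\mathrm{Id}+\eps R$, where $R$ is an irreducible generator, and it starts from the stationary distribution $\nu$. Signals are bounded: for some $L<\infty$, any set of signals is at most $L$ times as likely in one state as in another. Ties are broken by any rule based on the agent's information and on independent randomization.

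Say that \emph{isolated actions identify the state} if an agent with social belief $\nu$ almost surely has a unique optimal action, and the law of this action differs between any two states.

\begin{theorem}\label{thm:many}
There are constants $c,C>0$, depending on the primitives but not on $\eps$, such that the following holds for all $\eps\le c$.
\begin{enumerate}[(i)]
\item Every public policy has $\mh\ge c$.
\item Under every policy, even if agents follow arbitrary decision rules in place of optimal ones, $\mh\ge c\sqrt\eps$. Moreover, $\mh\le c$ implies
\[
\mh\cdot\Qh\ge c\,\eps.
\]
\item If isolated actions identify the state, then for each $\tau\in[\sqrt\eps,c]$ there is a policy under which optimizing agents have $\mh\le C\tau$ and $\Qh\le C\eps/\tau$.
\end{enumerate}
\end{theorem}

Under the condition in part (iii), control over information thus achieves the same order of accuracy as control over behavior. Parts (ii) and (iii) also determine, up to constants, the frontier between accuracy and volatility.

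This gives a new reading of the excess volatility found by \citet{Huang}. In her model actions switch more often than the state, but by Proposition \ref{prop:exact}(i) only by a bounded factor. Mistakes can vanish only if this factor tends to infinity. In this sense, rational herds change direction too seldom.

\section{Conclusion}

When the state changes, a permanent public record of actions is little better than the last action alone. Large gains are possible when strong signals are rare, but they require that information be withheld from some agents after it has been shown to others.

Several questions remain. The best constant in Theorem \ref{thm:public} lies between $e^{1/e}$ and $3$, and we have not determined it. We have not found the leading constant in the square-root law, or decided whether a fixed network can avoid the factor $\sqrt{\log(1/\eps)}$. Finally, our formulas for unbounded signals rely on two symmetric states. With more states, the rate should depend on which transitions can occur as well as on the tails of the signals.

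\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) $F$ and $G$ are nondecreasing, and $F(1/2)+G(1/2)=1$ by symmetry. So $F\le1-G$. On $[0,1/2]$, the law of $p_t$ in state $+1$ has density $p/(1-p)\le1$ with respect to its law in state $-1$. Hence $d$ is nonnegative and nondecreasing, and $d(1/2)>0$ because signals are informative. Finally, $d\le F$ gives $I\le d$.

(ii) By \eqref{eq:tangent}, which is an equality when $x=z$, $\varphi$ is a minimum of affine functions with slopes $1-F-G\in[0,1]$. Also $\varphi(0)=0$. This gives the first claims. Subtracting \eqref{eq:tangent} from $z$ gives $V(z)\ge zF(x)-(1-z)G(x)$. The right side equals both $(1-z)d(x)-(1-2z)F(x)$ and $V(x)+(z-x)(F(x)+G(x))$.

(iii) We have $0\le V(x)=(1-x)d(x)-(1-2x)F(x)$, and $V(x)=xF(x)-(1-x)G(x)\le x\,d(x)$.

(iv) Assume $I(x)>0$. If $(1-2z)F(x)\le d(x)/4$, then (ii) gives $V(z)\ge d(x)/4\ge I(x)/4$. Otherwise (i) and (iii) give
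\[
I(z)\ge(1-2z)d(z)\ge\frac{d(x)}{4F(x)}\,d(x)=\frac{I(x)}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:last}]
If $x<y$, then \eqref{eq:y} and Lemma \ref{lem:basic} give $\eps\ge V(y)\ge(y-x)I(x)$. Hence $y\le\Lpub$. If $y>1/4$, then $\Lpub\le2y$. If $y\le1/4$, then $y\,d(y)\ge V(y)\ge\eps/2$ and $I(y)\ge d(y)/2$, so $\Lpub\le y+\eps/I(y)\le5y$. The first claim follows because $\varphi$ is nondecreasing and concave with $\varphi(0)=0$.

If signals are unbounded, then $V>0$ on $(0,1/2]$, so $V(y)\le\eps$ forces $y\to0$. If $F(\beta)=0$ for some $\beta>0$, then $V(\beta)=0<V(y)$. In that case $y>\beta$ and $m^\circ\ge\varphi(\beta)=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Write $m=m^\circ$. Because the policy is public, $v_t$ and $v_{t+1}$ are functions of $M_t$, and $\E[r_{t+1}\mid M_t]=q_t$.

We first check that $v_t\le r_t$. If $a_t=-1$, Bayes' rule gives $\hat\pi_t\ge A_t\pi_t$. If $a_t=+1$, then $\hat\pi_t\ge\pi_t$, since this action is weakly more likely in state $+1$. Starting from $\pi_1\ge T(v_1)$, induction gives $\pi_t\ge T(v_t)$ and $\hat\pi_t\ge v_{t+1}$ for all $t$. Hence $r_{t+1}=\E[\hat\pi_t\mid M_{t+1}]\ge v_{t+1}$.

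If $m\le r_t\le1-m$, then $H_t=\widetilde H_t=0$ and $x_t\ge T(m)=y$. The left side of the claimed inequality is then nonnegative and the right side is nonpositive. By symmetry, it remains to treat $r_t<m$, where $\widetilde H_t=0\le\widetilde H_{t+1}$.

Drop the time index. Then $x_t=q=T(r)<y$ and $A=1-F(q)$, and we write $\varphi=\varphi(q)$ and $V=V(q)$. Since $(m-r_{t+1})^+\ge m-r_{t+1}$,
\[
\E[H_{t+1}\mid M_t]-H_t\ge\Delta(v):=A\,T(v)(m-q)-v(m-r).
\]
The function $\Delta$ is affine and $0\le v\le r$. It therefore suffices to show $\Delta(v)\ge\eps(m-3\varphi)$ at $v=0$ and at $v=r$.

Put $\eta:=y-m=\eps(1-2m)$ and $\delta:=q-r=\eps(1-2r)$. We will use
\begin{equation}\label{eq:three}
Aq\le\varphi,\qquad A(m-q)\ge m-\varphi-A\eta,\qquad V\le\eta\le\delta\le\eps\le q.
\end{equation}
The first holds by the definition of $\varphi$. The second holds because \eqref{eq:tangent} gives $m=\varphi(y)\le\varphi+(y-q)A$. The third follows from $V(q)\le V(y)=\eta$ and $r<m$.

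At $v=0$, \eqref{eq:three} gives $A\eta\le\varphi$, and so
\[
\Delta(0)=\eps A(m-q)\ge\eps(m-2\varphi).
\]
At $v=r$, use \eqref{eq:three} and then substitute $q=r+\delta=\varphi+V$:
\begin{align*}
\Delta(r)&\ge q(m-\varphi)-\eta\varphi-r(m-r)\\
&=\delta(m-2\varphi)-\eta\varphi+rV+\delta(\delta-V)\\
&\ge\delta(m-2\varphi)-\eta\varphi\\
&=\eps\big[m-3\varphi+2m(\varphi-r)+4r\varphi\big].
\end{align*}
Since $\varphi-r=\delta-V\ge0$, this is at least $\eps(m-3\varphi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Let $h(b,b'):=bb'/(b+b')$, which is concave and homogeneous of degree one. Define
\[
u(\pi):=\frac{h(\pi,\tau(1-\pi))}{\tau}=\frac{\pi(1-\pi)}{\pi+\tau(1-\pi)},
\qquad
\psi(\pi):=u(\pi)+u(1-\pi).
\]
Then $\psi$ is concave and symmetric about $1/2$. Since $u(\pi)\le1-\pi$, we have $0\le\psi\le1$.

\emph{Effect of the action.} Condition on the planner's information, including $M_t$, and write $\pi=\pi_t\in(0,1)$. Let $P_a$ and $Q_a$ be the probabilities of action $a$ in states $+1$ and $-1$. In the sums below, omit any action for which both vanish. Put $w:=\pi/(\pi+\tau(1-\pi))$. By Bayes' rule and homogeneity, the conditional expectation of $u(\hat\pi_t)$ is
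\[
u(\pi)\sum_a\frac{P_aQ_a}{wP_a+(1-w)Q_a}
=u(\pi)\Big[1-\sum_a\frac{w(1-w)(P_a-Q_a)^2}{wP_a+(1-w)Q_a}\Big].
\]
Each denominator is at least $w(1-w)\max\{P_a,Q_a\}$. The last sum is therefore at most
\[
\frac{d(x_t)^2}{F(x_t)}+\frac{d(x_t)^2}{1-G(x_t)}\le2I(x_t),
\]
and it is zero if $F(x_t)=0$. The same bound holds for $u(1-\pi)$. Since $\psi\le1$,
\begin{equation}\label{eq:loss}
\E[\psi(\pi_t)-\psi(\hat\pi_t)]\le2\,\E[I(x_t)].
\end{equation}

\emph{Effect of the transition.} The map $T$ moves beliefs toward $1/2$, so $\psi(\pi_{t+1})\ge\psi(\hat\pi_t)$. We have
\[
u'(\pi)=\frac{\tau(1-\pi)^2-\pi^2}{(\pi+\tau(1-\pi))^2}.
\]
For $\pi\le\tau\le1/8$, the numerator is at least $41\tau/64$, the denominator is at most $4\tau^2$, and $u'(1-\pi)\le0$. Hence $\psi'\ge1/(7\tau)$ on $[0,\tau]$. If $\pi_{t+1}\le\tau$, then $\pi_{t+1}-\hat\pi_t=\eps(1-2\hat\pi_t)\ge3\eps/4$. Together with the symmetric case, this gives
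\[
\psi(\pi_{t+1})-\psi(\hat\pi_t)\ge\frac{\eps}{10\tau}\one(z_{t+1}\le\tau).
\]
Take expectations, subtract \eqref{eq:loss}, sum over $t\le n$, and use $0\le\psi\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:audit}]
We first find the agents' beliefs. An agent who is told $\pi_t$ has $q_t=\pi_t$. In an audit with $z_t=z$, the named state is correct with probability
\[
z+(1-2z)\frac{1-x-z}{1-2z}=1-x.
\]
By induction on $t$, the joint law of $\theta_t$, $\pi_t$ and $M_t$ is unchanged when the two labels are exchanged. So the named state is correct with probability $1-x$ whichever state is named, and an audited agent has doubt $x$. It follows that
\begin{equation}\label{eq:doubt}
x_t\le\tau+(x-\tau)\one(z_t>\tau)+(z_t-x)^+.
\end{equation}

If $z_t\ge x$, the conditional expected fall in $\psi_0$ is at least $V(z_t)\ge(z_t-x)I(x)$. By \eqref{eq:balance}, the upper long-run average of $\E[(z_t-x)^+]$ is at most $\eps/I(x)$.

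To bound the middle term of \eqref{eq:doubt}, consider
\[
\psi(\pi):=\log(\pi+\tau)+\log(1-\pi+\tau)+\psi_0(\pi).
\]
Each of the three terms is concave, and $\psi$ has Lipschitz constant at most $2/\tau$. Suppose that $z_t>\tau$ and, by symmetry, that $\pi_t=\pi\le1/2$.

Consider an agent with social belief $x'\le1/2$, and write $F,G,d$ for the values at $x'$. We claim that her action lowers the expectation of $\log(\pi+\tau)$ by at least $I(x')/64$. Assume $F>0$, as otherwise there is nothing to prove. Let $Z:=(\hat\pi_t+\tau)/(\pi+\tau)$, which has mean one. Since $-\log Z\ge(1-Z)+(\sqrt Z-1)^2$, the expected fall is at least $\E[(\sqrt Z-1)^2]$. The action $+1$ has probability $P=\pi F+(1-\pi)G$ and leads to $\hat\pi_t=\pi F/P$. On this event,
\[
Z-1=\frac{\pi}{\pi+\tau}\cdot\frac{(1-\pi)d}{P}\ge\frac d{4P}
\qquad\text{and}\qquad
1\le Z\le\frac FP.
\]
The event therefore contributes at least $P(Z-1)^2/(4Z)\ge d^2/(64F)$, which proves the claim.

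If $\tau<z_t<x$, the agent has social belief $x$ with probability at least $1/2$. So $\psi$ falls by at least $I(x)/128$ in expectation. If $z_t\ge x$, it falls by at least $I(z_t)/64+V(z_t)$, which is at least $I(x)/256$ by Lemma \ref{lem:basic}(iv). By \eqref{eq:balance}, the upper long-run average of $\Prob[z_t>\tau]$ is at most $512\eps/(\tau I(x))$. Substituting into \eqref{eq:doubt} completes the proof.
\end{proof}

\section*{Proofs of Theorems \ref{thm:public} and \ref{thm:private}}

\begin{proof}[Proof of Theorem \ref{thm:public}]
Under full disclosure agent $t+1$ sees $a_t$. By Jensen's inequality,
\[
\E[x_{t+1}]\le\Prob[a_t\ne\theta_{t+1}]=T(\E[\varphi(x_t)])\le T(\varphi(\E[x_t])).
\]
Since $T\circ\varphi$ is nondecreasing, $\E[x_t]$ is at most the doubt of agent $t$ in Section \ref{sec:last}, which converges to $y$. Another application of Jensen's inequality gives $\mh\le\varphi(y)=m^\circ$.

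For a public policy, take expectations in Proposition \ref{prop:drift} and sum over $t\le n$. Since $0\le H_t+\widetilde H_t\le1$,
\[
\frac1n\sum_{t=1}^n\Prob[a_t\ne\theta_t]\ge\frac{m^\circ}3-\frac1{3\eps n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:private}]
\emph{Upper bound.} If $\Lambda=1/2$, every policy has $\mh\le\varphi(\Lambda)$. Otherwise choose $x$ such that $D:=\eps/I(x)$ satisfies $513(\sqrt{xD}+D)\le600\Lambda$, and let $\tau:=\min\{x,\sqrt{xD}\}$. The bound in Proposition \ref{prop:audit} is then at most $513\sqrt{xD}+D\le600\Lambda$. Since $\varphi$ is nondecreasing and concave with $\varphi(0)=0$,
\[
\mh\le\varphi(\min\{600\Lambda,1/2\})\le600\,\varphi(\Lambda).
\]

\emph{Lower bound.} Note that $\Lambda\ge\eps$, because $I\le1$. We first show that
\begin{equation}\label{eq:price}
I(x)\le\frac{16\eps}{\Lambda^2}\big(2\varphi(x)+\Lambda\big)\qquad\text{for all }x\in(0,1/2].
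\end{equation}
For each $x$, one of $\sqrt{x\eps/I(x)}$ and $\eps/I(x)$ is at least $\Lambda/2$. Hence
\begin{equation}\label{eq:price0}
I(x)\le\frac{4\eps}{\Lambda^2}(x+\Lambda).
\end{equation}
This gives \eqref{eq:price} if $x\le2\varphi(x)$. Otherwise take $x'\in(2\varphi(x),x)$. Then $V(x')\ge x'-\varphi(x)>x'/2$, so $d(x')>1/2$ by Lemma \ref{lem:basic}(iii). Thus $I(x')>1/4\ge I(x)/4$. Applying \eqref{eq:price0} at $x'$ and letting $x'\downarrow2\varphi(x)$ proves \eqref{eq:price}.

Fix a policy and let $\tau:=2(\ml+\eps)$. We claim that $\Lambda\le1280\tau$. This is immediate if $\tau>1/8$. Otherwise let $n\to\infty$ along a sequence that attains $\ml$. The planner could guess that $\theta_{t+1}=a_t$, so $\E[z_{t+1}]\le\Prob[a_t\ne\theta_t]+\eps$. By Markov's inequality, the average of $\Prob[z_{t+1}\le\tau]$ over $t\le n$ is at least $1/2-o(1)$. Proposition \ref{prop:flow} and \eqref{eq:price} give
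\[
\frac{\eps}{20\tau}\le\frac{32\eps}{\Lambda^2}(2\ml+\Lambda).
\]
So $\Lambda^2\le640\tau(\tau+\Lambda)$, which implies the claim.

Thus $\Lambda\le5120\max\{\ml,\eps\}$. If $\ml\ge\eps$, then $\varphi(\Lambda)\le\Lambda\le5120\,\ml$. If $\ml<\eps$, then concavity gives $\varphi(\Lambda)\le(\Lambda/\eps)\varphi(\eps)\le5120\,\varphi(\eps)$. This is at most $5120\,\ml$, because every agent has doubt at least $\eps$.
\end{proof}

\section*{Proofs of Proposition \ref{prop:exact} and Theorem \ref{thm:many}}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Here $q_t=\pi_t$ and $x_t=z_t$. Fix $b\in(0,1/2)$ with $V(b)>0$. Such a $b$ exists because $V$ is continuous and $V(1/2)=d(1/2)/2$. Call period $t$ \emph{calm} if $x_t\le b$ and agent $t$ does not dissent. By the frequency of an event we mean the upper long-run average of its probability.

By \eqref{eq:balance} applied to $\psi_0$, the event $x_t>b$ has frequency at most $\eps/V(b)$. Since $a_t$ is optimal, the belief $\hat\pi_t$ assigns probability at least $1/2$ to $\theta_t=a_t$. A dissent at doubt at most $b$ therefore moves the belief by at least $1/2-b$. The expected fall in $\pi(1-\pi)$ equals $\E[(\hat\pi_t-\pi_t)^2]$, so by \eqref{eq:balance} such dissents have frequency at most $\eps/(1/2-b)^2$. Hence periods that are not calm have frequency $O(\eps)$. In a calm period $a_t=a_{t-1}$, and this proves (i).

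For (ii), write $x^*=x^*(\eps)$. The assumptions imply $x^*>0$ and $x^*\to0$. Since $F$ is nondecreasing, $F\le\eps/x^*$ below $x^*$ and $F\ge\eps/x^*$ above $x^*$. In particular, $\eps/x^*\le F(2x^*)\to0$. Fix $\delta\in(0,1/2)$. As $V>0$ on $(0,1/2]$, we may take $b$ so small that $F(b)\le\delta$ and $\kappa:=1-2b-1/(1+\delta)>0$.

In a calm period with doubt $x$, the action lowers the doubt by
\[
\frac{x(1-x)d(x)}{1-xF(x)-(1-x)G(x)}\in\big[(1-2x)xF(x),\ xF(x)\big].
\]
The lower bound uses $(1-x)d(x)-(1-2x)F(x)=V(x)\ge0$. The upper bound holds because the posterior doubt is at least $x(1-F(x))$. The next doubt $f(x)$ therefore satisfies
\begin{equation}\label{eq:f}
x-xF(x)+\eps(1-2x)\le f(x)\le x-(1-2x)xF(x)+\eps.
\end{equation}
We study a maximal run of calm periods. Such runs begin with frequency $O(\eps)$.

\emph{Upper bound.} Let $x_+:=(1+\delta)x^*$. For $x\in[x_+,b]$ we have $\eps\le xF(x)/(1+\delta)$, so $f(x)\le x-\kappa xF(x)$. Also $f(x)\le x+\eps$ for all $x\le b$. Within a run, the doubt thus decreases until it is below $x_+$, and then stays below $x_++\eps$. In each period of the initial phase except the last,
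\[
x_t\le\frac{x_t-x_{t+1}}{\kappa F(x_t)}\le\frac1\kappa\int_{x_{t+1}}^{x_t}\frac{ds}{F(s)}.
\]
The doubts in that phase sum to at most $1+\kappa^{-1}\int_{x_+}^b ds/F(s)$. Since $\varphi(x)\le x$,
\[
\mh\le x_++O(\eps)+O(x^*)\int_{x_+}^b\frac{\eps/x^*}{F(s)}\,ds.
\]
The integrand is at most one and tends to zero pointwise. By dominated convergence, $\mh\le(1+\delta+o(1))x^*$.

\emph{Lower bound.} Let $x_-:=(1-\delta)x^*$. For $x\le x_-$ and small $\eps$, \eqref{eq:f} gives $f(x)\ge x+\delta\eps/2$. For $x\in[x_-,b]$ it gives $f(x)\ge(1-\delta)x_-$. Within a run, the doubt thus rises until it reaches $x_-$, and then stays at or above $(1-\delta)x_-$. At most $1+2x^*/(\delta\eps)$ periods of the run have a smaller doubt. So the event $x_t<(1-\delta)^2x^*$ has frequency $O(\eps+x^*)=o(1)$. Since $\varphi$ is nondecreasing and $\varphi(x)\ge x(1-F(x))$, we obtain $\ml\ge(1-o(1))(1-\delta)^2x^*$. As $\delta$ was arbitrary, (ii) follows.
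\end{proof}

The remaining proofs concern the model of Section \ref{sec:many}. Let $\lambda:=\max_\omega|R(\omega,\omega)|$, so that the state changes with probability at most $\lambda\eps$ per period. By irreducibility, there are states $\omega_0,\omega_1$ with $R(\omega_0,\omega_1)>0$ and $a^*(\omega_0)\ne a^*(\omega_1)$. Write $a^0:=a^*(\omega_0)$. For an integer $N\ge1$, define
\begin{align*}
B_t&:=\{\theta_t=\theta_{t+1}=\cdots=\theta_{t+N}=\omega_0\},\\
B'_t&:=\{\theta_t=\omega_0,\ \theta_{t+1}=\cdots=\theta_{t+N}=\omega_1\},\\
E_t&:=\{a_i\ne a^0\text{ for some }t<i\le t+N\},
\end{align*}
and let $\rho_N:=\limsup_n\frac1n\sum_{t\le n}\Prob[E_t\cap B_t]$. The next lemma says that a society which seldom abandons a correct action is also slow to abandon an outdated one.

\begin{lemma}\label{lem:inertia}
Let $c_1:=\nu(\omega_0)/(8L)$ and $c_2:=\nu(\omega_0)R(\omega_0,\omega_1)/4$. For any policy, any decision rules, and any $N\le1/(2\lambda\eps)$, if $\rho_N\le c_1$ then $\mh\ge c_2\eps N$.
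\end{lemma}

\begin{proof}
The bound on $N$ gives $\Prob[B_t]\ge\nu(\omega_0)/2$ and $\Prob[B'_t]\ge2c_2\eps$. Let $\xi:=(a_1,\ldots,a_t,U_1,U_2,\ldots)$. By the Markov property, $\xi$ has the same law given $B_t$ as given $B'_t$.

If agents $t+1,\ldots,i-1$ all choose $a^0$, then $M_i$ is determined by $\xi$. Let $h_i(\xi)$ be the probability that agent $i$, on receiving that message, does not choose $a^0$ in state $\omega_0$. In state $\omega_1$ this probability is at most $Lh_i(\xi)$. With $h:=\sum_{i=t+1}^{t+N}h_i(\xi)$,
\[
\Prob[E_t\mid B'_t,\xi]\le L\min\{1,h\},
\qquad
\Prob[E_t\mid B_t,\xi]\ge1-e^{-h}\ge\tfrac12\min\{1,h\}.
\]
Hence $\Prob[E_t\mid B'_t]\le2L\,\Prob[E_t\mid B_t]\le\Prob[E_t\cap B_t]/(2c_1)$.

On $B'_t\setminus E_t$, agents $t+1,\ldots,t+N$ are all wrong. For fixed $i>N$, the events $B'_t$ with $i-N\le t<i$ are disjoint. Therefore
\[
\Prob[a_i\ne a^*(\theta_i)]\ge2c_2\eps\sum_{t=i-N}^{i-1}\Big(1-\frac{\Prob[E_t\cap B_t]}{2c_1}\Big).
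\]
Averaging over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $S_a:=\{\omega:a^*(\omega)=a\}$. Since signals are bounded and best actions are unique, there is $\delta>0$ with the following property. An agent whose social belief assigns probability at least $1-\delta$ to $S_a$ chooses $a$ almost surely.

\emph{Part (i).} Let $\bar a_t$ maximize $\Prob[\theta_t\in S_a\mid M_t]$ over $a$, and let $x_t:=\Prob[\theta_t\notin S_{\bar a_t}\mid M_t]$. Given $M_t$, let $\mu$ be the law of the agent's action when her signal is drawn in state $\omega_0$. In every state, action $a$ has probability at least $\mu(a)/L$. Her conditional mistake probability is thus at least
\[
\frac1L\sum_a\mu(a)\,\Prob[\theta_t\notin S_a\mid M_t]\ge\frac{x_t}L.
\]

Let $X_i:=\Prob[\theta_i\notin S_{a^0}\mid M_i]$. Because the policy is public, $X_i+\lambda\eps(t+N-i)$ is a nonnegative supermartingale for $t\le i\le t+N$. On $E_t\cap B_t$ we have $\theta_t\in S_{a^0}$, and $X_i>\delta$ for some $i$ in this range. Split according to whether $\bar a_t=a^0$, in which case $X_t=x_t$. The maximal inequality gives
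\[
\Prob[E_t\cap B_t]\le\E[x_t]+\frac{\E[x_t]+\lambda\eps N}{\delta}.
\]
So $\rho_N\le C_1(\mh+\eps N)$ for a constant $C_1$. Let $c_3:=\min\{1/(2\lambda),c_1/(2C_1)\}$ and $N:=\lfloor c_3/\eps\rfloor$. For $\eps\le c_3$, either $\mh>c_3$, or Lemma \ref{lem:inertia} applies and gives $\mh\ge c_2c_3/2$.

\emph{Part (ii).} On $E_t\cap B_t$, either agent $t$ is wrong or the action changes within the next $N$ periods. So $\rho_N\le\mh+N\Qh$. An action change requires a state change or a mistake by one of the two agents, so $\Qh\le2\mh+\lambda\eps$.

Suppose that $\mh$ and $\eps$ are so small that $2\mh+\lambda\eps\le c_1/2$ and $\mh<c_2/(4\lambda)$. Let $N$ be the largest integer with $N\le1/(2\lambda\eps)$ and $N\Qh\le c_1/2$. Then $N\ge1$, and Lemma \ref{lem:inertia} gives
\[
\mh\ge c_2\eps N\ge\min\Big\{\frac{c_2}{4\lambda},\ \frac{c_1c_2\eps}{4\Qh}\Big\}.
\]
Hence $\mh\,\Qh\ge c_1c_2\eps/4$. It follows that $\mh(2\mh+\lambda\eps)\ge c_1c_2\eps/4$, so $\mh$ is at least a constant multiple of $\sqrt\eps$. If $\mh$ is not this small, the last conclusion is immediate.

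\emph{Part (iii).} Let $P_\omega$ be the law of an isolated agent's action in state $\omega$. Choose $\kappa>0$ such that these laws are at least $3\kappa$ apart in the supremum norm. An isolated agent is almost surely not indifferent, so by dominated convergence there is $K\ge1$ with the following property. If an agent's social belief is within total variation distance $1/K$ of $\nu$, then the law of her action is within $\kappa/2$ of $P_\omega$ in every state $\omega$. Call such a belief \emph{neutral}.

Let $g_j:=2|\mathcal A|\exp(-j\kappa^2/2)$, and fix $j_0\ge1$ with $\sum_{j\ge j_0}g_j\le1/2$. Let $J$ be the least integer above $j_0$ with $g_J\le\tau$, and let $N:=\lceil\tau/\eps\rceil$. Then $J=O(\log(1/\tau))$ and $\eps N\le2\tau$. Since $\tau\ge\sqrt\eps$, we also have $J\le N$ for small $\eps$.

\emph{The policy.} Divide time into blocks of $N$ periods. The planner enters each block with an estimate of the state and audits its first agents by sending them a blank message. Let $\hat P_j$ be the empirical distribution of the first $j$ audited actions. If $j_0\le j<J$ and $\hat P_j$ is within $\kappa$ of the law that corresponds to his estimate, he ends the audit and keeps the estimate. If the audit reaches $J$, his next estimate is a state $\omega$ whose $P_\omega$ is nearest to $\hat P_J$. In the first block, the estimate is arbitrary and the audit always runs to $J$.

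To keep the blank message uninformative, he also sends it to the $j$-th agent, for $j\le J$, with an independent probability $b_j:=\min\{1,K\beta_j\}$. Here
\[
\beta_j:=1\quad(j\le j_0),\qquad\beta_j:=g_{j-1}+C_2\tau\quad(j_0<j\le J),\qquad C_2:=2+6\lambda.
\]
Every other agent is told the estimate held at the start of the block.

\emph{Blank messages induce neutral beliefs.} We argue by induction on time. In the first block, a blank message induces the belief $\nu$. Suppose that the claim holds for all earlier agents. In a block with constant state $\omega$, the actions that these agents would take after a blank message are independent of each other and of the estimate. By Hoeffding's inequality, the empirical distribution of the first $j$ of them is farther than $\kappa$ from $P_\omega$ with probability at most $g_j$. In such a block, a correct estimate is therefore lost with probability at most $g_J\le\tau$. A wrong estimate is followed by a wrong one with probability at most $\sum_{j\ge j_0}g_j\le1/2$.

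Let $w_k$ be the probability that the estimate is wrong at the start of block $k$. Up to the current block, we obtain
\[
w_2\le(1+2\lambda)\tau,\qquad w_{k+1}\le w_k/2+(1+2\lambda)\tau.
\]
So $w_k\le(2+4\lambda)\tau$ for $k\ge2$. With probability at least $1-C_2\tau$, the estimate is thus correct throughout the current block. It follows that the $j$-th agent of this block is audited with probability at most $\beta_j$. Her belief after a blank message is a mixture of $\nu$, with unnormalized weight $b_j$, and of another distribution, with unnormalized weight at most $(1-b_j)\beta_j$. It is therefore neutral, which completes the induction.

\emph{Mistakes and volatility.} In each block after the first, the expected number of blank messages is at most $(1+K)\sum_{j\le J}\beta_j$. This is bounded by a constant, since $J\tau$ is bounded. Let $\nu_*:=\min_\omega\nu(\omega)$. All but a bounded number of agents in the block thus receive a blank message with probability at most $\nu_*/4$. For such an agent and every $\omega$, if $\tau$ is small,
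\[
\Prob[M_t=\omega,\ \theta_t=\omega]\ge\nu_*/2,
\qquad
\Prob[M_t=\omega,\ \theta_t\ne\omega]\le C_2\tau.
\]
For small $\tau$ she therefore chooses $a^*(\omega)$ when she is told $\omega$. So the expected number of agents per block who do not take the action that is best for the estimate is bounded by a constant. We conclude that $\Qh=O(1/N)=O(\eps/\tau)$, and that $\mh\le C_2\tau+O(\eps/\tau)=O(\tau)$.
\end{proof}

\end{document}
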